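\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lio}{\mathscr L}
\newcommand{\B}{\mathcal B}
\newcommand{\Diff}{\operatorname{Diff}_+(\R)}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Quasianalyticity and Mahler's Problem]
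{Quasianalyticity and Mahler's Problem on Liouville Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marques recently showed that the set $\Lio$ of Liouville numbers is mapped
into itself by some transcendental $C^\infty$ diffeomorphisms, but by no
nonrational real-analytic function. We locate the exact threshold between
these results: a Denjoy--Carleman class contains a nonrational function
preserving $\Lio$ if and only if it is not quasianalytic. Every such class
contains a $C^\infty$-dense set of nowhere analytic orientation-preserving
diffeomorphisms $f$ of $\R$ with
\[
D^m(f^{\circ n})(K)\subseteq K,
\qquad
D^m(f^{\circ n})(\Lio)\subseteq\Lio
\]
for all $m\geq0$, $n\geq1$, and all fields $K\subset\R\setminus\Lio$.
When $K$ ranges over the real number fields, the possible non-analyticity
loci are exactly the closed sets without isolated points. The conclusion
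cannot be extended to negative $n$, although there are nowhere analytic
diffeomorphisms with $f(\Lio)=\Lio$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lio$ be the set of Liouville numbers. Maillet~\cite{Maillet} proved in
1906 that $R(\Lio)\subseteq\Lio$ whenever $R\in\Q(z)$ is nonconstant, and a
function $f$ on an interval $I$ is now said to have \emph{Maillet's
property} when $f(I\cap\Lio)\subseteq\Lio$. Mahler~\cite{Mahler} asked which
analytic functions behave in this way, and in particular whether a
transcendental entire function does. Transcendental entire functions
preserving large subclasses of $\Lio$ were found by Marques and
Moreira~\cite{MM} and by Marques and Schleischitz~\cite{MS}. For the whole of
$\Lio$, the answer depends on the regularity that is required.

\subsection*{The smooth case and the analytic case}

Lelis, Moreira, and Silva~\cite{LMS} proved that transcendental functions
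with Maillet's property are dense in $C^k(\R)$ for each finite $k$. Let
$\Diff$ be the group of orientation-preserving $C^\infty$ diffeomorphisms of
$\R$, with the compact-open $C^\infty$ topology. Marques
\cite[Theorem~1.1]{Smooth} constructed transcendental maps $f\in\Diff$, in
any neighborhood of the identity, such that
\begin{equation}\label{eq:main}
D^m(f^{\circ n})(K)\subseteq K,
\qquad
D^m(f^{\circ n})(\Lio)\subseteq\Lio
\qquad(m\geq0,\ n\geq1)
\end{equation}
for all real number fields $K$. These maps are locally rational outside a
Cantor set, which must avoid all algebraic and all Liouville numbers. No
bound is obtained for the growth of their derivatives.

Soon afterwards, Marques~\cite{PartI} answered Mahler's question on entire
functions in the negative. He showed that a nonrational real-analytic
function sends some Liouville number to a number of irrationality exponent
at most $100$. The real rational functions with Maillet's property are
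classified in~\cite{PartII}. The transition from flexibility to rigidity
therefore takes place somewhere between $C^\infty$ and analytic regularity.
We determine where.

\subsection*{Main result}

A \emph{weight sequence} is a positive sequence $M=(M_k)_{k\geq0}$ with
$M_0=1$ and $M_k^2\leq M_{k-1}M_{k+1}$. The \emph{Denjoy--Carleman class}
$C^M(I)$ consists of the $f\in C^\infty(I)$ such that, for each compact
$J\subset I$, there is $C>0$ with $\sup_J|f^{(k)}|\leq C^{k+1}M_k$ for all
$k$. The sequence and the class are \emph{non-quasianalytic} if
$\sum_k M_k/M_{k+1}<\infty$, and \emph{quasianalytic} otherwise.

\begin{theorem}\label{thm:main}
For a weight sequence $M$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M$ is non-quasianalytic.
\item On some open interval, some nonrational function of class $C^M$ has
Maillet's property.
\item There is a nowhere analytic $f\in\Diff\cap C^M(\R)$ satisfying
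\eqref{eq:main} for every subfield $K\subset\R$ that contains no Liouville
number.
\end{enumerate}
When these conditions hold, the maps in \textup{(c)} are dense in $\Diff$,
and each of them is transcendental on every interval.
\end{theorem}

The fields in (c) include all real number fields, and also $\Q(x)$ for
almost every real $x$. The maps exist in every Gevrey class
$M_k=k!^{\,\beta}$ with $\beta>1$. On the finer scale
$M_k=\prod_{j=1}^k j\log^\beta(j+1)$, $\beta\geq0$, they exist for
$\beta>1$, while for $\beta\leq1$ Maillet's property forces rationality. The
case $\beta=0$ is the analytic one.

Two further results settle the other restrictions in~\cite{Smooth}. The
first concerns the set $\NA(f)$ of points at which $f$ is not real-analytic.
This set is subject to no arithmetic condition at all.

\begin{theorem}\label{thm:loci}
Let $M$ be non-quasianalytic and let $E\subset\R$ be closed. If $E$ has no
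isolated point, then the maps $f\in\Diff\cap C^M(\R)$ that have $\NA(f)=E$
and satisfy \eqref{eq:main} for all real number fields are dense in $\Diff$.
If $E$ has an isolated point, then no $f\in C^\infty(\R)$ with Maillet's
property has $\NA(f)=E$.
\end{theorem}

The second concerns the range $n\geq1$.

\begin{theorem}\label{thm:inverse}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f\in\Diff$ and both $Df$ and $D(f^{-1})$ have Maillet's property,
then $f$ is affine.
\item If $M$ is non-quasianalytic, then the nowhere analytic maps
$f\in\Diff\cap C^M(\R)$ with $f(\Lio)=\Lio$ are dense in $\Diff$.
\end{enumerate}
\end{theorem}

Thus the inclusions in \eqref{eq:main}, with $m=1$ and $K=\Q$, never hold
for both $n$ and $-n$: the map $f^{\circ n}$ would be affine, with a slope
that is both rational and Liouville. For $m=0$, on the other hand, $\Lio$
can be preserved for all $n\in\Z$.

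\subsection*{The role of rational Taylor series}

The construction in~\cite{Smooth}, which refines a sewing method of
K\"orner, keeps the singularities away from $\Lio$. This is impossible for a
nowhere analytic map. We sew rational functions along intervals that may
accumulate anywhere, and we use the fact that $\Lio$ is a dense $G_\delta$
set. At a point affected by only finitely many steps, the limit has a
rational Taylor series and Maillet's theorem applies. Along a Liouville
orbit through a point affected infinitely often, the relevant values are
trapped in the open sets that define $\Lio$. From~\cite{Smooth} we borrow
the use of nonreal poles to keep all derivatives of all compositions
nonconstant.

Rational Taylor series cannot be avoided. For a smooth function $f$, let
$\Rat(f)$ be the set of points at which $f$ has the same Taylor series as
some element of $\R(z)$.

\begin{theorem}\label{thm:rigidity}
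Let $f\in C^\infty(I)$, where $I$ is a nonempty open interval. If $\Rat(f)$
has Lebesgue measure zero, then there is $\xi\in I\cap\Lio$ such that
$f(\xi)$ is irrational and has irrationality exponent $2$.
\end{theorem}

The plan of the proof is that of~\cite{PartI}: one counts rational points
near the graph with two separate heights, using polynomials that are linear
in the second variable and the associated Wronskians, and then passes to
nested intervals. We make two changes. The nested intervals are selected by
a measure argument, because the Wronskians of a smooth function can vanish
on Cantor sets of positive measure. This form of the argument is also what
Theorem~\ref{thm:inverse}(i) requires. Moreover, the count is obtained from
the nondivergence estimate of Kleinbock and Margulis~\cite{KM} instead of
the determinant method. For earlier applications of that estimate to
rational points near manifolds, see Beresnevich~\cite{Ber} and Beresnevich
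and Yang~\cite{BY}.

\subsection*{Organization}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:sewing}
prepares the sewing, and Section~\ref{sec:construction} constructs the
diffeomorphisms. Section~\ref{sec:count} contains the counting estimate.
Theorems~\ref{thm:rigidity}, \ref{thm:main}, and~\ref{thm:loci} are proved
in Section~\ref{sec:rigidity}, and Theorem~\ref{thm:inverse} in
Section~\ref{sec:inverse}. Section~\ref{sec:remarks} closes with some
remarks.

\section{Preliminaries}\label{sec:prelim}

Lebesgue measure is denoted by $\lambda$. We have
$\Lio=\bigcap_{s\geq1}U_s$, where
\[
U_s=\bigcup_{q\geq2}\ \bigcup_{p\in\Z}\{x:0<|x-p/q|<q^{-s}\}
\]
is a decreasing sequence of dense open sets. The \emph{irrationality
exponent} of an irrational $y$ is the supremum of the $\tau$ for which
$|y-a/b|<b^{-\tau}$ has infinitely many solutions $a/b$. It is always at
least $2$, and it equals $2$ almost everywhere.

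Besides Maillet's theorem, we quote three results. The first is that a
$C^\infty$ algebraic function on an interval is analytic
\cite[\S8.1]{BCR}. The other two follow.

\begin{theorem}[Denjoy--Carleman; see {\cite[Theorem~1.3.8]{Hor}}]
\label{thm:DC}
Let $M$ be quasianalytic and let $I$ be an open interval. If $u\in C^M(I)$
has zero Taylor series at some point, then $u=0$.
\end{theorem}

A subgroup $\Gamma\subset\Z^N$ is \emph{primitive} if
$\Gamma=\R\Gamma\cap\Z^N$. The covolume of a discrete subgroup of $\R^N$ is
taken in its real span, for the Euclidean norm.

\begin{theorem}[Kleinbock--Margulis
{\cite[Theorem~5.2 and Proposition~3.2]{KM}}]\label{thm:KM}
Given $N,n\geq1$, there are $C,\alpha>0$ with the following property. Let
$g:\R\to\mathrm{GL}_N(\R)$ have polynomial entries of degree at most $n$,
and let $J$ be a bounded interval. Suppose that
$\sup_{x\in J}\covol(g(x)\Gamma)\geq1$ for every nonzero primitive
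$\Gamma\subset\Z^N$. Then, for all $\delta>0$,
\[
\lambda\{x\in J:\norm{g(x)w}\leq\delta
\text{ for some }w\in\Z^N\setminus\{0\}\}\leq C\delta^\alpha\lambda(J).
\]
\end{theorem}

\subsection*{A space of perturbations}

For any weight sequence, $M_jM_k\leq M_{j+k}$. Hence $C^M(I)$ is an algebra
containing the polynomials, and the quantities
\[
\norm{u}_{J,\rho}=\sup_{k\geq0}\sup_{x\in J}\frac{|u^{(k)}(x)|}{\rho^kM_k}
\]
satisfy, by Leibniz' rule,
\begin{equation}\label{eq:product}
\norm{uv}_{J,2\rho}\leq\norm{u}_{J,\rho}\norm{v}_{J,\rho}.
\end{equation}
Suppose now that $M$ is non-quasianalytic. Let $\B$ be the Fr\'echet algebra
of all real $u\in C^\infty(\R)$ with $\norm{u}_{\R,\rho}<\infty$ for every
$\rho>0$. We fix a complete translation-invariant metric on $\B$. We have
$\B\subset C^M(\R)$, and convergence in $\B$ implies uniform convergence of
each derivative. A \emph{cutoff} is a compactly supported $\chi\in\B$ with
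$0\leq\chi\leq1$. The next lemma is standard.

\begin{lemma}[Cutoffs and approximation]\label{lem:B}
Let $J$ be a compact interval and let $\rho>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are cutoffs equal to $1$ on $J$ and supported in any given
neighborhood of $J$.
\item If $\Omega$ is a complex neighborhood of $J$, then
$\norm{v}_{J,\rho}\leq C(J,\Omega,\rho)\sup_\Omega|v|$ for all $v$
holomorphic on $\Omega$.
\item Every $u\in\B$ is a limit, for $\norm{\cdot}_{J,\rho}$, of polynomials
in $\Q[z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $m_j=M_j/M_{j+1}$ is nonincreasing and summable, so
$jm_j\to0$.

(i) If the integers $n_i$ increase fast enough, then
$a_j=\sum_i m_{\max(j,n_i)}$ is nonincreasing and summable, and
$a_j/m_j\to\infty$. By \cite[Theorem~1.3.5]{Hor}, there is a smooth
compactly supported $u\geq0$ with $\int u=1$ and
$|u^{(k)}|\leq2^k/(a_0\cdots a_k)$. The $k$th derivative of
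$\int_{-\infty}^xu$ is bounded by $2^kM_k\prod_{j<k}(m_j/a_j)$, so this
primitive lies in $\B$. A product of two affine reparametrizations of it
gives the cutoff.

(ii) We have $k!/M_k=\prod_{j<k}(j+1)m_j=O(\delta^k)$ for every $\delta>0$.
Now apply Cauchy's inequalities.

(iii) Let $u_t$ be the convolution of $u$ with the Gaussian density of
variance $t$. Each derivative of $u_t-u$ tends uniformly to $0$ as $t\to0$,
and the $k$th term in $\norm{u_t-u}_{\R,\rho}$ is at most
$2^{1-k}\norm{u}_{\R,\rho/2}$. Hence $\norm{u_t-u}_{\R,\rho}\to0$. The
function $u_t$ is entire, so it is a locally uniform limit of polynomials in
$\Q[z]$, and (ii) applies.
\end{proof}

In particular, if $\chi$ is a cutoff and $u\in\B$, then \eqref{eq:product}
shows that $\chi\cdot(P-u)$ can be made arbitrarily small in $\B$ by a
choice of $P\in\Q[z]$.

Non-analyticity will be enforced through open conditions. For an open
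interval $I$, let $\mathcal N(I,s)$ be the open set of those
$f\in C^\infty(\R)$ for which $|f^{(k)}(x)|>s^{k+1}k!$ for some $k\geq0$ and
some $x\in I$.

\begin{lemma}[Creating singularities]\label{lem:rough}
If $f\in C^\infty(\R)$ and $\chi\neq0$ is a cutoff supported in $I$, then
$f+t\chi\in\mathcal N(I,s)$ for all real $t$ with at most one exception.
If $f$ is analytic at $x$, then there is an interval $I\ni x$ with rational
endpoints such that $f\notin\mathcal N(I,s)$ for all large $s$.
\end{lemma}

\begin{proof}
A function outside $\mathcal N(I,s)$ is analytic on $I$, and $\chi$ is not.
This gives the first assertion. The second follows from Cauchy's
inequalities.
\end{proof}

\begin{lemma}[The initial polynomial]\label{lem:start}
Every nonempty open set $\mathcal U\subset\Diff$ contains a polynomial
$P_0\in\Q[z]$ with $\inf_\R P_0'>0$.
\end{lemma}

\begin{proof}
Let $\varphi\in\mathcal U$, and approximate $\sqrt{\varphi'}$ by $T\in\Q[z]$
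in the compact-open $C^\infty$ topology. Take a primitive of $T^2+c$, where
$c>0$ is a small rational number, whose value at $0$ is rational and close
to $\varphi(0)$.
\end{proof}

\section{Rational germs and arithmetic sewing}\label{sec:sewing}

In this section and the next, we fix a non-quasianalytic $M$, a nonempty
open set $\mathcal U\subset\Diff$, a nonempty closed set $E\subset\R$
without isolated points, and a dense $G_\delta$ subset $G$ of $E$.

\subsection*{Tame points}

Take $P_0$ from Lemma~\ref{lem:start} and put
\[
f_0(z)=P_0(z)+\frac{\varepsilon}{1+z^2}.
\]
If the rational number $\varepsilon>0$ is small, then $f_0$ has an open
neighborhood $\mathcal V_0$ in the complete metric space $f_0+\B$ whose
members all lie in $\mathcal U$ and satisfy $f'>\varepsilon$. They belong to
$C^M(\R)$ by Lemma~\ref{lem:B}(ii).

Let $\mathcal S=\{S_1,S_2,\dots\}$ be the set of all $S\in\Q(z)$ that have
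no real pole and satisfy $S(\infty)=\infty$. It contains the identity and is
closed under composition, and its members are proper maps $\R\to\R$.

\begin{definition}
A point $y\in\R$ is \emph{tame} for $f\in\mathcal V_0$ if the Taylor series
of $f-f_0$ at $y$ is that of a polynomial in $\Q[z]$.
\end{definition}

The following lemma is the pole argument of \cite[\S5]{Smooth}, applied to
Taylor series in place of germs.

\begin{lemma}[Tame orbits]\label{lem:tame}
Let $f\in\mathcal V_0$, $S\in\mathcal S$, $x\in\R$, and $n\geq1$. Suppose
that $f^{\circ j}(S(x))$ is tame for $0\leq j<n$. Then $f^{\circ n}\circ S$
has the same Taylor series at $x$ as some member of $\mathcal S$. For every
$m\geq0$, the number $D^m(f^{\circ n}\circ S)(x)$ lies in the field $\Q(x)$,
and it lies in $\Lio$ if $x$ does.
\end{lemma}

\begin{proof}
At $f^{\circ j}(S(x))$, the Taylor series of $f$ is that of
$R_j=P+\varepsilon/(1+z^2)$ for some $P\in\Q[z]$. This $P$ is nonconstant,
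since $f'>\varepsilon$ and the derivative of $1/(1+z^2)$ is less than $1$ on
$\R$. Hence $R_j\in\mathcal S$, and the required function is
$T=R_{n-1}\circ\cdots\circ R_0\circ S$.

Write $T=R_{n-1}\circ\widetilde S$ with $\widetilde S\in\mathcal S$. The
function $\widetilde S$ takes the value $i$ at some finite complex point,
which is then a pole of $T$ and of all its derivatives. So $T^{(m)}$ is a
nonconstant element of $\Q(z)$, and Maillet's theorem applies.
\end{proof}

\subsection*{The seams}

An orbit starting in $\Lio$ may reach $E$ after several tame steps. To keep
track of such orbits, put
\[
X_S=\overline{\Lio\cap S^{-1}(E)}\qquad(S\in\mathcal S).
\]
Let $E^*$ be the set of $e\in G$ that are limits of points of $E$ from both
sides and satisfy
\begin{equation}\label{eq:seam}
X_S\cap S^{-1}(e)\subset\Lio\qquad\text{for all }S\in\mathcal S.
\end{equation}
The set on the left may be empty.

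\begin{lemma}[Abundance of seams]\label{lem:seams}
The set $E^*$ is dense in $E$. Consequently, each of its points is a limit
of points of $E^*$ from both sides.
\end{lemma}

\begin{proof}
Only countably many points of $E$ are isolated on one side, and $E$ has no
isolated point. By Baire's theorem, it therefore suffices to show that
$S(X_S\setminus U_s)$ is meager in $E$ for all $S$ and $s$.

Divide $\R$ into finitely many closed intervals $J$ on which $S$ is strictly
monotone. Each $S(J\cap X_S\setminus U_s)$ is a closed subset of $E$.
Suppose that one of them contains a nonempty set $E\cap O$ with $O$ open. As
$E$ has no isolated point, we may assume that $O$ lies in the interior of
$S(J)$. Then $J\cap S^{-1}(O)$ is open and meets $X_S$, so it contains some
$x\in\Lio$ with $S(x)\in E\cap O$. Since $S$ is injective on $J$, we get
$x\notin U_s$, a contradiction.
\end{proof}

\subsection*{Trapping the derivatives}

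\begin{definition}
A \emph{configuration} is a pair $(f,V)$ with the following properties:
$f\in\mathcal V_0$; the set $V$ is a finite union of bounded open intervals
with disjoint closures and endpoints in $E^*$; and on each component of
$\R\setminus V$, the function $f-f_0$ is a polynomial in $\Q[z]$.
\end{definition}

In a configuration, every point outside $V$ is tame. A
\emph{$V$-perturbation} of $f$ is a function $f+\phi\in\mathcal V_0$, where
$\phi\in\B$ has compact support in $V$. It again forms a configuration with
$V$.

\begin{definition}
A map $f\in\mathcal V_0$ is \emph{$s$-good} on a compact set $C$ if
\[
D^m(f^{\circ n}\circ S_i)\bigl(X_{S_i}\cap S_i^{-1}(C)\bigr)\subset U_s
\qquad(0\leq m\leq s,\ 1\leq n,i\leq s).
\]
\end{definition}

The maps $S_i$ are proper and $U_s$ is open. So this is an open condition on
$f$, and a map that is $s$-good on $C$ is $s$-good on some compact
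neighborhood of $C$.

\begin{lemma}[Trapping]\label{lem:good}
Let $(f,V)$ be a configuration, let $C\subset E^*$ be finite, and let
$s\geq1$. Then there are $V$-perturbations of $f$, arbitrarily close to $f$,
that are $s$-good on $C$.
\end{lemma}

\begin{proof}
By \eqref{eq:seam}, we have to satisfy finitely many conditions of the form
$D^m(f^{\circ n}\circ S)(x)\in U_s$ with $x\in\Lio$. Each is open, so it
suffices to treat one of them. Put $y_j=f^{\circ j}(S(x))$. If none of
$y_0,\dots,y_{n-1}$ lies in $V$, the condition holds by
Lemma~\ref{lem:tame}.

Otherwise, let $y\in V$ be one of these points. Choose a cutoff $\chi$
supported in $V$, equal to $1$ near $y$, and equal to $0$ near those of
$y_0,\dots,y_{n-1}$ that differ from $y$. Put $\phi(z)=\chi(z)(z-y)^m$ and
\[
\theta(t)=D^m\bigl((f+t\phi)^{\circ n}\circ S\bigr)(x).
\]
By the chain rule,
\[
\frac{\partial}{\partial t}\Big|_{t=0}(f+t\phi)^{\circ n}
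=\sum_{j<n}\bigl((f^{\circ(n-1-j)})'\circ f^{\circ(j+1)}\bigr)
\cdot\bigl(\phi\circ f^{\circ j}\bigr).
\]
Composing with $S$ and differentiating $m$ times at $x$ gives
\[
\theta'(0)=m!\,S'(x)^m\sum_{j<n,\ y_j=y}
(f^{\circ(n-1-j)})'(y_{j+1})\,\bigl((f^{\circ j})'(y_0)\bigr)^m.
\]
All terms of the sum are positive, and $S'(x)\neq0$ because $x$ is
transcendental. Thus $\theta'(0)\neq0$. Since $U_s$ is dense, there are
arbitrarily small $t$ with $\theta(t)\in U_s$.
\end{proof}

\section{Construction of the diffeomorphism}\label{sec:construction}

\begin{theorem}[Sewing along an arbitrary perfect set]\label{thm:sewing}
With $M$, $\mathcal U$, $E$, and $G$ as above, there is
$f\in\mathcal U\cap C^M(\R)$ such that $\NA(f)=E$ and \eqref{eq:main} holds
for every subfield $K\subset\R$ disjoint from $G$.
\end{theorem}

\begin{proof}
Write $G=\bigcap_sO_s$, where the sets $O_s\subset\R$ are open and
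decreasing, and $O_s$ lies within distance $1/s$ of $E$. Let
$I_1,I_2,\dots$ list the open intervals with rational endpoints that meet
$E$, each occurring infinitely often. Starting from $f_0$, $\mathcal V_0$,
and $V_0=\varnothing$, we construct configurations $(f_s,V_s)$ and open
neighborhoods $\mathcal V_s$ of $f_s$ in $f_0+\B$ such that, for $s\geq1$,
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3.1em]
\item $\overline{\mathcal V_s}\subset\mathcal V_{s-1}$, and $\mathcal V_s$
has diameter less than $1/s$;
\item $V_s\subset O_s$, and $f_s-f_{s-1}$ has compact support in
$V_{s-1}\cup V_s$;
\item every member of $\mathcal V_s$ is $s$-good on $\overline{V_s}$ and
belongs to $\mathcal N(I_s,s)$.
\end{enumerate}

\smallskip\noindent\emph{The inductive step.}
Begin with $(f,V)=(f_{s-1},V_{s-1})$. Each of the finitely many changes of
$f$ below is taken so small that $f$ stays in $\mathcal V_{s-1}$ and retains
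the open conditions already achieved.

Choose $e\in E^*\cap I_s$, and let $C$ consist of $e$ and the endpoints of
the components of $V$. By Lemma~\ref{lem:good}, after a $V$-perturbation,
$f$ is $s$-good on a compact neighborhood $C'\subset O_s$ of $C$.

For each component $(a,b)$ of $V_{s-1}$, use Lemma~\ref{lem:seams} to choose
$a',b'\in E^*$ with $a<a'<b'<b$ and $[a,a']\cup[b',b]\subset C'$. Let $\chi$
be a cutoff supported in $(a,b)$ and equal to $1$ on $[a',b']$. Replace $f$
by
\[
f+\chi\cdot\bigl(P-(f-f_0)\bigr),\qquad P\in\Q[z],
\]
and replace the component $(a,b)$ of $V$ by $(a,a')\cup(b',b)$. By
Lemma~\ref{lem:B}, the change of $f$ can be made arbitrarily small. We
obtain a configuration $(f,V)$ with $V\subset C'$.

Let $I\subset C'\cap I_s$ be an open interval containing $e$. If $I$ does
not meet $V$, add to $V$ an interval with endpoints in $E^*$ and closure in
$I$. In either case, call the resulting set $V_s$. It meets $I_s$, and its
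closure lies in $C'$. By Lemma~\ref{lem:rough}, a small $V_s$-perturbation
$f_s$ of $f$ belongs to $\mathcal N(I_s,s)$. Any sufficiently small open
neighborhood $\mathcal V_s$ of $f_s$ now satisfies (A1)--(A3).

\smallskip\noindent\emph{The limit and its singularities.}
By (A1), the $f_s$ converge to a map $f$ that lies in every $\mathcal V_s$.
In particular, $f\in\mathcal U\cap C^M(\R)$. By (A3) and
Lemma~\ref{lem:rough}, $E\subset\NA(f)$. A point outside $E$ has a
neighborhood that misses $V_s$ for all large $s$. By (A2), $f-f_0$ is a
polynomial near such a point. Hence $\NA(f)=E$.

\smallskip\noindent\emph{Arithmetic invariance.}
Let $Z$ be the set of points that lie in infinitely many $V_s$. By (A2),
$Z\subset G\subset E$. If $y\notin Z$, then for all large $s$ the point $y$
is tame for $f_s$, and the Taylor series of $f_s$ at $y$ does not depend on
$s$. Thus every point outside $Z$ is tame for $f$.

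If a field $K$ is disjoint from $G$, all its points are tame. Hence
$f(K)\subseteq K$, and Lemma~\ref{lem:tame} gives
$D^m(f^{\circ n})(K)\subseteq K$.

Finally, let $x\in\Lio$, $m\geq0$, and $n\geq1$. If
$f^{\circ j}(x)\notin Z$ for all $0\leq j<n$, then
$D^m(f^{\circ n})(x)\in\Lio$ by Lemma~\ref{lem:tame}. Otherwise, let $j$ be
the least index with $y=f^{\circ j}(x)\in Z$. By the same lemma,
$f^{\circ j}$ has the same Taylor series at $x$ as some $S\in\mathcal S$; if
$j=0$, we take the identity. Therefore
\[
D^m(f^{\circ n})(x)=D^m\bigl(f^{\circ(n-j)}\circ S\bigr)(x).
\]
Since $S(x)=y\in E$, we have $x\in X_S$. By (A3), the number above lies in
$U_s$ for every large $s$ such that $y\in V_s$. There are infinitely many
such $s$, so it lies in $\Lio$.
\end{proof}

\section{Rational points near a smooth graph}\label{sec:count}

We turn to rigidity. For a smooth function $f$ and $d\geq0$, consider, as
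in~\cite{PartI}, the Wronskian
\[
W_d=\Wr(1,x,\dots,x^d,f,xf,\dots,x^df).
\]
Note that $W_0=f'$.

\subsection*{Wronskians}

We use a classical fact. If $k$ formal power series have distinct orders
$n_1<\dots<n_k$, then their Wronskian has order exactly $\sum_i(n_i-i+1)$,
because the coefficient of that order is a nonzero multiple of the
Vandermonde determinant of the $n_i$. Any $k$-dimensional space of series
has a basis with distinct orders.

\begin{lemma}\label{lem:flat}
The set $\Rat(f)$ consists of the points at which some $W_d$ has zero Taylor
series. In particular, it is a Borel set, and each $W_d$ has at most
countably many zeros outside it.
\end{lemma}

\begin{proof}
Let $\widehat f$ be the Taylor series of $f$ at a point. By the fact above,
the Taylor series of $W_d$ vanishes there if and only if $P+\widetilde
P\widehat f=0$ for polynomials $P,\widetilde P$ of degree at most $d$, not
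both zero. This proves the first assertion. A zero of finite order is
isolated, which proves the last.
\end{proof}

\begin{lemma}[A uniform lower bound]\label{lem:wronskian}
Let $u_1,\dots,u_N$ be smooth near a compact interval $J$, and suppose that
their Wronskian has no zero on $J$. There are $c,L_0>0$ such that
\[
\sup_{J'}|\Wr(F_1,\dots,F_k)|\geq cL^{N^2}
\]
for every interval $J'\subset J$ of length $L\in(0,L_0]$ and all linearly
independent $F_1,\dots,F_k\in\Z u_1+\dots+\Z u_N$.
\end{lemma}

\begin{proof}
Declare the $u_i$ to be orthonormal. The Gram determinant of the $F_i$ is a
positive integer, so orthonormalizing them does not increase
$|\Wr(F_1,\dots,F_k)|$. It therefore suffices to treat the Wronskians $W$ of
real orthonormal $k$-tuples, which form a compact family.

No nonzero combination of the $u_i$ vanishes to order $N$ at a point of $J$.
Hence $W$ has order at most $N^2$ at each point of $J$. By compactness,
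$\max_{j\leq N^2}|W^{(j)}(x)|$ is bounded below and $|W^{(N^2+1)}(x)|$ is
bounded above, uniformly in $W$ and $x\in J$. Taylor's formula and the
equivalence of norms on polynomials of degree at most $N^2$ give
$\sup_{J'}|W|\geq c_1L^{N^2}-c_2L^{N^2+1}$ for $L\leq1$, with uniform
$c_1,c_2>0$.
\end{proof}

\subsection*{The counting estimate}

Let $\mathcal F_Q$ be the set of reduced fractions $p/q$ with $Q\leq q<2Q$.
Its points are more than $(2Q)^{-2}$ apart, and
\begin{equation}\label{eq:farey}
\#(\mathcal F_Q\cap J)\sim\frac9{\pi^2}\lambda(J)Q^2\qquad(Q\to\infty)
\end{equation}
for each nondegenerate bounded interval $J$, by M\"obius inversion.

\begin{proposition}[Counting with two heights]\label{prop:count}
Let $\sigma>2$ and $A,C\geq1$, and let $d$ be an integer with
\begin{equation}\label{eq:d}
(\sigma-2)(d+1)\geq2+\sigma^2A/2.
\end{equation}
Let $f$ be smooth near a nondegenerate compact interval $J$ on which $W_d$
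has no zero. There is $\eta>0$ such that, uniformly for
$Q^{1/2}\leq H\leq Q^A$, only $O(Q^{2-\eta})$ points
$r\in\mathcal F_Q\cap J$ satisfy
\begin{equation}\label{eq:near}
|f(r)-a/b|\leq CH^{-\sigma}
\qquad\text{for some }a,b\in\Z,\ 1\leq b\leq2H.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $Q$ is large. Implied constants depend only on $f$, $J$,
$\sigma$, $A$, $C$, and $d$. Write $H=Q^\gamma$ and $N=2d+2$.

\smallskip\noindent\emph{Step 1: a family of lattices.}
Let $\mathcal P$ be the space of real polynomials in $X,Y$ of degree at most
$d$ in $X$ and at most $1$ in $Y$. The monomial basis identifies both
$\mathcal P$ and its dual with $\R^N$. For $x\in J$, let $T_{x,j}$ be the
Taylor polynomial of order $j$ of $f$ at $x$. For $0\leq i\leq d$, put
\begin{align*}
\Phi_i^x&=(X-x)^i,&\alpha_i&=HQ^{d-2i},\\
\Psi_i^x&=(X-x)^i\bigl(Y-T_{x,d-i}(X)\bigr),&
\beta_i&=\alpha_i\max\{H^{-\sigma},Q^{-2(d+1-i)}\}.
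\end{align*}
For a linear form $w$ on $\mathcal P$, define
\[
g(x)w=\Bigl(\bigl(w(\Phi_i^x)/\alpha_i\bigr)_{i=0}^d,\
\bigl(w(\Psi_i^x)/\beta_i\bigr)_{i=0}^d\Bigr)\in\R^N.
\]
The matrix $g(x)$ is a constant diagonal matrix times a unitriangular matrix
that is smooth in $x$ and independent of $Q$ and $H$. At most $\sigma A/2$
integers $j\geq1$ have $Q^{2j}<H^\sigma$. Hence, by \eqref{eq:d},
\begin{equation}\label{eq:det}
\det g(x)=H^{-N}\prod_{j=1}^{d+1}\min\{H^\sigma,Q^{2j}\}
\geq H^{(\sigma-2)(d+1)-\sigma^2A/2}\geq Q.
\end{equation}

If $r=p/q$ satisfies \eqref{eq:near}, then $w(P)=bq^dP(r,a/b)$ defines a
nonzero $w\in\Z^N$. For $x\in J$ with $|x-r|\leq Q^{-2}$, Taylor's formula
gives $w(\Phi_i^x)\ll\alpha_i$ and $w(\Psi_i^x)\ll\beta_i$. So
$\norm{g(x)w}\leq C_1$ for a constant $C_1$. By the separation of
$\mathcal F_Q$, it suffices to prove that
\begin{equation}\label{eq:measure}
\lambda\{x\in J:\norm{g(x)w}\leq C_1
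\text{ for some }w\in\Z^N\setminus\{0\}\}\ll Q^{-\eta}.
\end{equation}

\smallskip\noindent\emph{Step 2: covolumes.}
Let $\Gamma\subset\Z^N$ be primitive of rank $k\geq1$. We claim that
\begin{equation}\label{eq:covol}
\covol(g(x)\Gamma)\gg Q\,|\Wr(F_1,\dots,F_l)(x)|\qquad(x\in J),
\end{equation}
where $F_1,\dots,F_l$ are linearly independent integer combinations of the
functions $x^i$ and $x^if(x)$, $0\leq i\leq d$. For $k=N$ this is
\eqref{eq:det}, with $l=0$ and the empty Wronskian equal to $1$.

Suppose first that $k\leq d+1-\gamma$. Let $w_1,\dots,w_k$ be a basis of
$\Gamma$, and put
\[
F_\nu(x)=w_\nu(\Psi_d^x)
=\sum_{j=0}^d\binom dj(-x)^{d-j}\bigl(w_\nu(X^jY)-f(x)w_\nu(X^j)\bigr).
\]
These are linearly independent integer combinations of the required kind.
Since $\Psi_d^x=(X-x)^d(Y-f(x))$, Leibniz' rule shows that, for $0\leq i<k$,
the polynomial $\partial_x^i\Psi_d^x$ is a combination, with bounded
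coefficients, of $\Psi_{d-i}^x$ and the $\Phi_j^x$ with $j>d-i$. The
corresponding weights $\beta_{d-i}$ and $\alpha_j$ are at most
$HQ^{2i-d-1}$, because $H^{-\sigma}\leq Q^{-1}$. Thus
$F_\nu^{(i)}(x)=\ell_i(g(x)w_\nu)$, where $\ell_i$ is a linear form of norm
$\ll HQ^{2i-d-1}$ that does not depend on $\nu$. By Hadamard's inequality,
\[
|\Wr(F_1,\dots,F_k)(x)|\ll Q^{k(\gamma+k-d-2)}\covol(g(x)\Gamma)
\leq Q^{-1}\covol(g(x)\Gamma).
\]

Suppose next that $d+1-\gamma<k<N$, so that $l=N-k<d+1+\gamma$. Let
$P_1,\dots,P_l$ be a basis of the group $\Gamma^\perp$ of integer
polynomials in $\mathcal P$ annihilated by $\Gamma$, and put
$F_\nu(z)=P_\nu(z,f(z))$. Writing $g^*$ for the inverse transpose of $g(x)$,
we have the duality formula
\begin{equation}\label{eq:dual}
\covol(g(x)\Gamma)=\det g(x)\cdot\covol(g^*\Gamma^\perp).
\end{equation}
If $P=\sum_i(s_i\Phi_i^x+t_i\Psi_i^x)$, then
$g^*P=((\alpha_is_i)_i,(\beta_it_i)_i)$. The function $F(z)=P(z,f(z))$
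satisfies
\[
|F^{(j)}(x)|\ll H^{-1}Q^{2j-d}\norm{g^*P}\qquad(0\leq j<N).
\]
Indeed, each $\Psi_i^x(z,f(z))$ vanishes to order at least $d+1$ at $z=x$,
so $F^{(j)}(x)=j!\,s_j$ for $j\leq d$. For $j>d$, we have
$F^{(j)}(x)\ll\max_i|t_i|$, while $\beta_i\geq HQ^{-d-2}\geq HQ^{d-2j}$.
Hadamard's inequality now gives
\[
|\Wr(F_1,\dots,F_l)(x)|\ll Q^{l(l-1-d-\gamma)}\covol(g^*\Gamma^\perp)
\leq\covol(g^*\Gamma^\perp).
\]
With \eqref{eq:det} and \eqref{eq:dual}, this proves \eqref{eq:covol}.

\smallskip\noindent\emph{Step 3: nondivergence.}
Divide $J$ into intervals $J'$ of equal length $L\asymp Q^{-1/(2N^2)}$. By
\eqref{eq:covol} and Lemma~\ref{lem:wronskian},
\[
\sup_{x\in J'}\covol(g(x)\Gamma)\gg Q^{1/2}
\]
for all $J'$ and all nonzero primitive $\Gamma$. Let $\widetilde g$ be the
Taylor polynomial of order $n$ of $g$ at the center of $J'$. It is
triangular with the same diagonal as $g$, hence invertible on all of $\R$.
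On $J'$, we have $\norm{\widetilde gg^{-1}-\mathrm{Id}}\ll Q^{C_2}L^{n+1}$,
where $C_2$ depends only on $d$ and $A$. Fix $n$, depending only on $d$ and
$A$, so that this tends to $0$ as $Q\to\infty$.

For large $Q$, norms and covolumes for $g$ and $\widetilde g$ are then
comparable on $J'$. So $Q^{-1/(3N)}\widetilde g$ satisfies the hypothesis of
Theorem~\ref{thm:KM} on $J'$. Take $\delta=2C_1Q^{-1/(3N)}$ and sum over the
intervals $J'$. This gives \eqref{eq:measure} with $\eta=\alpha/(3N)$.
\end{proof}

\section{Smooth rigidity and the threshold}\label{sec:rigidity}

A \emph{gauge of exponent $\tau>2$} is a positive function $\psi$ on the
positive integers such that $\psi(b)=b^{-\tau}$ for all large $b$. The set
\[
\mathcal D_\psi=\{y\in\R:|y-a/b|\geq\psi(b)
\text{ for all }a,b\in\Z,\ b\geq1\}
\]
is closed, and its points are irrational with exponent at most $\tau$. For
each $\tau$, countably many such sets cover almost all of $\R$.

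\begin{proposition}[One Liouville step]\label{prop:step}
Let $f$ be smooth on an open interval, and let $\psi$ be a gauge. If
$f^{-1}(\mathcal D_\psi)\setminus\Rat(f)$ has positive measure, then so does
$f^{-1}(\mathcal D_\psi)\cap U_s$, for every $s$.
\end{proposition}

\begin{proof}
We may assume that $s\geq3$. Let $\tau$ be the exponent of $\psi$, put
$\sigma=(2+\tau)/2$ and $A=s$, and choose $d$ satisfying \eqref{eq:d}. By
Lemma~\ref{lem:flat}, there is a compact interval $J$ on which $f'W_d$ has
no zero and for which
\[
\kappa=\lambda\bigl(J\cap f^{-1}(\mathcal D_\psi)\bigr)/\lambda(J)>0.
\]
For large $Q$, put $\rho=(2Q)^{-s}$. Call \emph{cells} the intervals
$(r,r+\rho)\subset J$ with $r\in\mathcal F_Q$. They are disjoint and lie in
$U_s$, and there are $\asymp Q^2$ of them. Let $\nu_Q$ be normalized
Lebesgue measure on their union. By \eqref{eq:farey},
\begin{equation}\label{eq:equi}
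\nu_Q(Y)\longrightarrow\lambda(Y)/\lambda(J)
\end{equation}
whenever $Y\subset J$ is a finite union of intervals.

For $H=1,2,4,\dots$, let $Y_H$ be the set of $x\in J$ such that
$|f(x)-a/b|<\psi(b)$ for some integers $a$ and $H\leq b<2H$. Each $Y_H$ is a
finite union of intervals, and
$J\setminus\bigcup_HY_H=J\cap f^{-1}(\mathcal D_\psi)$. Let $H$ be so large
that $\psi(b)=b^{-\tau}$ for $b\geq H$. As $f$ is bi-Lipschitz on $J$, the
part of $Y_H$ in an interval of length $\ell$ is covered by $O(\ell H^2+1)$
intervals of length $O(H^{-\tau})$. We distinguish three ranges.

If $H<Q^{1/2}$, cover $Y_H$ by $O(H^2)$ such intervals. Each meets
$O(Q^2H^{-\tau}+1)$ cells, so
\[
\nu_Q(Y_H)\ll H^{2-\tau}+Q^{-1}.
\]
If $Q^{1/2}\leq H\leq\rho^{-1/\sigma}$, then $H\leq Q^s$. The left endpoint
$r$ of a cell meeting $Y_H$ satisfies
$|f(r)-a/b|\ll H^{-\tau}+\rho\ll H^{-\sigma}$, so
Proposition~\ref{prop:count} gives
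\[
\nu_Q(Y_H)\ll Q^{-\eta}.
\]
If $H>\rho^{-1/\sigma}$, apply the covering in each cell to get
\[
\nu_Q(Y_H)\ll H^{2-\tau}+\rho^{-1}H^{-\tau}\ll H^{\sigma-\tau}.
\]

The first two ranges contain $O(\log Q)$ values of $H$, and the sum over the
third tends to $0$ as $Q\to\infty$. Hence, for a sufficiently large fixed
$H_0$,
\[
\limsup_{Q\to\infty}\sum_{H\geq H_0}\nu_Q(Y_H)=O(H_0^{2-\tau})<\kappa.
\]
By \eqref{eq:equi}, $\nu_Q(\bigcup_{H<H_0}Y_H)$ tends to a limit that is at
most $1-\kappa$. Thus $\nu_Q(f^{-1}(\mathcal D_\psi))>0$ for large $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
The function $f$ is nonconstant. Choose an open interval $I_1$, with compact
closure in $I$, on which $|f'|$ is bounded below by a positive constant. We
construct open intervals $I_s$ and gauges $\psi_s$ of exponent $2+1/s$ such
that
\[
\lambda\bigl(I_s\cap f^{-1}(\mathcal D_{\psi_s})\bigr)>0,\qquad
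\overline{I_{s+1}}\subset I_s\cap U_s,\qquad\psi_{s+1}\geq\psi_s.
\]
A suitable $\psi_1$ exists because $f$ is bi-Lipschitz on $I_1$. Given $I_s$
and $\psi_s$, Proposition~\ref{prop:step} yields an interval $I_{s+1}$, with
closure in $I_s\cap U_s$, that meets $f^{-1}(\mathcal D_{\psi_s})$ in
positive measure. Put $\psi_{s+1}(b)=\psi_s(b)$ for $b<b_0$ and
$\psi_{s+1}(b)=b^{-2-1/(s+1)}$ for $b\geq b_0$. This removes from $I_{s+1}$
a set of measure $O(b_0^{-1/(s+1)})$, so a large $b_0$ completes the step.

The nonempty compact sets $\overline{I_s}\cap f^{-1}(\mathcal D_{\psi_s})$
are nested. A point $\xi$ of their intersection lies in every $U_s$, and
$f(\xi)$ is irrational with exponent at most $2+1/s$ for every $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (a) holds, Theorem~\ref{thm:sewing} with $E=\R$ and $G=\Lio$ gives (c)
and the density statement. The maps obtained are transcendental on every
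interval, since smooth algebraic functions are analytic. Clearly (c)
implies (b).

Suppose that (a) fails, and let $f\in C^M(I)$ have Maillet's property. By
Theorem~\ref{thm:rigidity}, the Taylor series of $f$ at some point is that
of a quotient $P/\widetilde P$ of coprime real polynomials. The function
$\widetilde Pf-P\in C^M(I)$ has zero Taylor series there, so it vanishes by
Theorem~\ref{thm:DC}. By coprimality, $\widetilde P$ has no zero in $I$.
Thus $f$ is rational, and (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loci}]
If $E$ is nonempty and has no isolated point, apply
Theorem~\ref{thm:sewing}, taking for $G$ the set of transcendental points of
$E$. If $E$ is empty, the map $f_0$ of Section~\ref{sec:sewing} has the
required properties, by Lemma~\ref{lem:tame}.

Conversely, suppose that $f$ is smooth with Maillet's property and that $x$
is isolated in $\NA(f)$. By Theorem~\ref{thm:main} with $M_k=k!$, or
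by~\cite{PartI}, $f$ is rational on an interval on each side of $x$. Since
$f$ is smooth, the two rational functions are regular at $x$ and have the
same Taylor series there. So they coincide and $f$ is analytic at $x$, a
contradiction.
\end{proof}

\section{Negative iterates}\label{sec:inverse}

\subsection*{The obstruction}

Proposition~\ref{prop:step} also tells us where rational Taylor series must
occur. This allows us to find them for two functions simultaneously.

\begin{lemma}[Locating rational Taylor series]\label{lem:portion}
Let $\varphi:I\to I'$ be a $C^\infty$ diffeomorphism between open intervals
that has Maillet's property. Let $\psi$ be a gauge with
$\lambda(I'\cap\mathcal D_\psi)>0$. Then there is an open interval
$I''\subset I'$ such that $\lambda(I''\cap\mathcal D_\psi)>0$ and
$\varphi^{-1}(y)\in\Rat(\varphi)$ for almost every
$y\in I''\cap\mathcal D_\psi$.
\end{lemma}

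\begin{proof}
Otherwise, Proposition~\ref{prop:step} applies on every open subinterval of
$I$ that meets $\varphi^{-1}(\mathcal D_\psi)$ in positive measure. We can
then choose bounded intervals $I_s$ of this kind with
$\overline{I_{s+1}}\subset I_s\cap U_s$. By compactness, some $\xi\in\Lio$
has $\varphi(\xi)\in\mathcal D_\psi$, contrary to Maillet's property.
\end{proof}

\begin{lemma}\label{lem:formal}
Let $F\in\R[[t]]$ satisfy $F(0)=0$ and $F'(0)\neq0$. Suppose that
$F'=R_1(t)=R_2(F)$ for nonconstant $R_1,R_2\in\R(z)$. Then $F$ is a rational
function of degree one.
\end{lemma}

\begin{proof}
The relation $R_2(F)=R_1(t)$ shows that $F$ is algebraic over $\R(t)$. Let
$F^l+a_1F^{l-1}+\dots+a_l=0$ be its minimal equation. As $F'\in\R(t)$,
differentiation gives an equation of lower degree over $\R(t)$, whose
coefficients must vanish. The coefficient of $F^{l-1}$ is $lF'+a_1'$. Hence
$lF+a_1$ is constant, and $F$ is rational.

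The compositional inverse $\widetilde F$ satisfies
$\widetilde F'=1/R_2(t)=1/R_1(\widetilde F)$, so it is rational too.
Therefore $F$ has degree one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}\textup{(i)}]
Suppose that the Schwarzian derivative $f'''/f'-\frac32(f''/f')^2$ is not
identically zero. Then there is an open interval $I$ on which neither it nor
$f''$ vanishes. The maps
\[
\varphi_1=f'\ \text{ on }I,\qquad
\varphi_2=f'\circ f^{-1}=1/(f^{-1})'\ \text{ on }f(I)
\]
have Maillet's property and are diffeomorphisms onto the same interval $I'$.
Choose a gauge $\psi$ with $\lambda(I'\cap\mathcal D_\psi)>0$. Apply
Lemma~\ref{lem:portion} to $\varphi_1$, and then to the restriction of
$\varphi_2$ to the preimage of the resulting interval. We obtain $y$ such
that $x=\varphi_1^{-1}(y)$ lies in $\Rat(\varphi_1)$ and
$f(x)=\varphi_2^{-1}(y)$ lies in $\Rat(\varphi_2)$.

Since $f'=\varphi_1=\varphi_2\circ f$ and $f''(x)\neq0$,
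Lemma~\ref{lem:formal} applies to the Taylor series of $f(x+t)-f(x)$. So the
Schwarzian derivative vanishes at $x$, a contradiction. It follows that $f$
is a M\"obius transformation. Having no real pole, it is affine.
\end{proof}

\subsection*{Diffeomorphisms mapping $\Lio$ onto itself}

We use a back-and-forth argument, in the tradition of Cantor and
Franklin~\cite{Franklin}, with closed sets in place of points. Let $M$ be
non-quasianalytic and let $\mathcal U\subset\Diff$ be open and nonempty.
Take $P_0$ from Lemma~\ref{lem:start}, and let
$\mathcal W_0\subset\mathcal U$ be an open neighborhood of $P_0$ in
$P_0+\B$.

\begin{lemma}[Approximation by inverse branches]\label{lem:branch}
Let $f\in\mathcal W_0$, let $J$ be a compact interval, and let $\rho>0$.
Then $f$ is a limit, for $\norm{\cdot}_{J,\rho}$, of functions $v$ that are
real-analytic near $J$ and satisfy $P(v(x))=x$ for some $P\in\Q[z]$.
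\end{lemma}

\begin{proof}
By Lemma~\ref{lem:B}(iii), it suffices to approximate a real polynomial $T$
with $T'>0$ on $J$. The inverse of $T|_J$ extends to an injective
holomorphic function $\theta$ near a closed rectangle $\Omega$, symmetric
about $\R$, whose interior contains $T(J)$. By Runge's theorem and symmetry,
$\theta$ is a uniform limit on $\Omega$ of polynomials $P_j\in\Q[z]$.

By Rouch\'e's theorem, for large $j$, each $z$ in a fixed small complex
neighborhood of $J$ has a unique, simple preimage $v_j(z)\in\Omega$ under
$P_j$. The functions $v_j$ are holomorphic, are real on the real axis, and
converge uniformly to $T$. Lemma~\ref{lem:B}(ii) finishes the proof.
\end{proof}

Call a closed set $\Lambda\subset\R$ \emph{safe} for $f$ if neither
$\Lambda$ nor $f(\Lambda)$ meets $\Lio$. A safe set is nowhere dense.

\begin{lemma}[Enlarging a safe set]\label{lem:safe}
Let $\Lambda$ be safe for $f\in\mathcal W_0$, and let
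$\Delta\subset\R\setminus\Lio$ be closed. There are maps
$g_1,g_2\in\mathcal W_0$, arbitrarily close to $f$ and equal to $f$ on
$\Lambda$, such that $\Lambda\cup g_1^{-1}(\Delta)$ is safe for $g_1$ and
$\Lambda\cup\Delta$ is safe for $g_2$.
\end{lemma}

\begin{proof}
Let $C$ be $f^{-1}(\Delta)$ in the first case and $\Delta$ in the second. It
is closed and nowhere dense. Cut each component of $\R\setminus\Lambda$ at
an increasing two-sided sequence of points outside $C$ that tends to its
ends, and shrink the pieces slightly. This gives countably many disjoint
compact intervals $J_i\subset\R\setminus\Lambda$ whose interiors cover
$C\setminus\Lambda$.

Choose a compact interval $J_i'\subset\operatorname{int}J_i$ whose interior
contains $C\cap J_i$, and a cutoff $\chi_i$ supported in $J_i$ and equal to
$1$ on $J_i'$. Consider
\[
g=f+\sum_i\chi_i\cdot(v_i-f).
\]
In the first case we take $v_i\in\Q[z]$ from Lemma~\ref{lem:B}(iii), and in
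the second we take $v_i$ from Lemma~\ref{lem:branch}. By
\eqref{eq:product}, each term can be made as small as we like in $\B$. So we
can arrange that the series converges and that $g\in\mathcal W_0$ is
arbitrarily close to $f$. Clearly $g=f$ on $\Lambda$.

In the first case, the compact set $f(J_i\setminus\operatorname{int}J_i')$
misses $\Delta$, and we take $v_i$ so close to $f$ that the same holds for
$g$. Then every $x\in g^{-1}(\Delta)\setminus\Lambda$ lies in some $J_i'$,
where $g$ equals the nonconstant polynomial $v_i$. As $v_i(x)\notin\Lio$,
Maillet's theorem gives $x\notin\Lio$.

In the second case, every $x\in\Delta\setminus\Lambda$ lies in some $J_i'$.
Hence $P(g(x))=x\notin\Lio$ for a nonconstant $P\in\Q[z]$, and Maillet's
theorem gives $g(x)\notin\Lio$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}\textup{(ii)}]
Put $\Delta_s=\R\setminus U_s$, and let $I_1,I_2,\dots$ list the nonempty
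open intervals with rational endpoints, each infinitely often. Start from
$f_0=P_0$ and $\Lambda_0=\varnothing$. At stage $s$, apply the two parts of
Lemma~\ref{lem:safe} in turn, with $\Delta=\Delta_s$. Then apply
Lemma~\ref{lem:rough}, with a cutoff supported in $I_s$ and away from the
enlarged safe set. This gives $f_s\in\mathcal W_{s-1}\cap\mathcal N(I_s,s)$,
equal to $f_{s-1}$ on $\Lambda_{s-1}$, and a set
$\Lambda_s\supset\Lambda_{s-1}$, safe for $f_s$, such that
\[
\Delta_s\subset\Lambda_s\cap f_s(\Lambda_s).
\]
Choose an open neighborhood $\mathcal W_s$ of $f_s$, of diameter less than
$1/s$, whose closure lies in $\mathcal W_{s-1}\cap\mathcal N(I_s,s)$.

The $f_s$ converge to a map $f\in\mathcal U\cap C^M(\R)$, which is nowhere
analytic by Lemma~\ref{lem:rough}. Since $f=f_s$ on $\Lambda_s$, both
$\bigcup_s\Lambda_s$ and its image under $f$ are equal to
$\R\setminus\Lio$. As $f$ is bijective, $f(\Lio)=\Lio$.
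\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent\emph{Derivatives or inverses.}
The two constructions cannot be combined. If $f(\Lio)=\Lio$ and $f'$ has
Maillet's property, then so does $(f^{-1})'=1/(f'\circ f^{-1})$, and $f$ is
affine by Theorem~\ref{thm:inverse}(i). In particular, every diffeomorphism
satisfying \eqref{eq:main}, including those of~\cite{Smooth}, sends some
non-Liouville number to a Liouville number.

\medskip
\noindent\emph{The fields.}
Some restriction on $K$ is needed in Theorem~\ref{thm:main}(c). If
$f(K)\subseteq K$ for all subfields $K\subset\R$, then the countably many
sets $\{f=R\}$, with $R\in\Q(z)$, cover $\R$. By Baire's theorem, $f$ is then
rational on some interval.

\medskip
\noindent\emph{The size of the rational locus.}
By Theorem~\ref{thm:rigidity}, a smooth function with Maillet's property has
rational Taylor series on a set of positive measure in every interval. The
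nowhere analytic maps constructed for Theorem~\ref{thm:main} have them at
every non-Liouville point. In a quasianalytic class, a single rational
Taylor series determines the function, and this is what fixes the threshold.

\end{document}
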